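\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}

\newcommand{\Br}{{\rm Br}}
\newcommand{\Can}{{\rm Can}}
\newcommand{\End}{{\rm End}}
\newcommand{\Isom}{{\rm Isom}}
\newcommand{\Ker}{{\rm Ker}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\Spec}{{\rm Spec}\,}
\newcommand{\cl}{{\rm cl}}
\newcommand{\dlog}{{\rm dlog}}
\newcommand{\et}{{\rm et}}
\newcommand{\fppf}{{\rm fppf}}
\newcommand{\fpqc}{{\rm fpqc}}
\newcommand{\ot}{\otimes}
\newcommand{\units}{{\mathbb G}_m}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Gg}{\mathcal{G}}
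\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Qq}{\mathcal{Q}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\Ww}{\mathcal{W}}
\newcommand{\hh}{{\bf h}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\uR}{{}^*\!R}
\newcommand{\dul}[1]{\underline{\underline{#1}}}

\begin{document}
\title[Azumaya corings and fpqc cohomology]{Azumaya corings over pure extensions
and the fpqc cohomology of the multiplicative group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Caenepeel and Femi\'c identified the Brauer group of Azumaya corings over finitely
presented faithfully flat extensions of a commutative ring $R$ with the second flat
cohomology group. We show that neither finite presentation nor flatness is needed:
Azumaya corings over arbitrary pure extensions are \'etale locally elementary, and
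their Brauer group is $H^2(R_\et,\units)$. In particular, the \'etale, fpqc and pure
cohomology groups of $\units$ agree in degrees at most two. This range is the best
possible. For every $n\geq 3$, we construct a strictly henselian normal local domain
of dimension $n$ whose $n$-th fpqc cohomology group with values in $\units$ is not zero.
\end{abstract}

\maketitle

\section*{Introduction}
Every central simple algebra has a separable splitting field, so the Brauer group of a
field can be computed with separable extensions as well as with arbitrary ones. Over a
commutative ring $R$, one asks which extensions can be used to compute
$H^2(R_\et,\units)$. The torsion part of this group is the classical Brauer group
\cite{Ga}, and the whole group is Taylor's Brauer group of algebras without unit
\cite{Ta,RT,HS}. Grothendieck \cite[III, Th.~11.7]{Gr} proved that \'etale coverings
can be replaced by finitely presented faithfully flat ones, in every degree:
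\begin{equation}\label{eq:groth}
H^n(R_\et,\units)\cong H^n(R_\fppf,\units).
\end{equation}

Caenepeel and Femi\'c \cite{CF} described the second cohomology group in terms of
corings. For a commutative $R$-algebra $S$, they consider twisted forms of the
$S$-corings $J^*\ot J$, where $J$ is an invertible $S$-module, and call them Azumaya
corings. Letting $S$ run through the finitely presented faithfully flat $R$-algebras,
they obtain a Brauer group, and their main result \cite[Theorem 6.7]{CF} says that it
is isomorphic to $H^2(R_\fppf,\units)$. The proof uses injective resolutions on the
fppf site. For this reason it requires $S$ to be flat and finitely presented, and so
does the proof of the relative version \cite[Cor.~6.8]{CF}. The definition of an
Azumaya coring requires neither condition. Its natural domain is the class of pure
(universally injective) extensions, since these are precisely the extensions along
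which modules descend.

Some results without finiteness conditions have appeared since. A limit argument
gives descent along filtered colimits of fppf coverings \cite[Remark 7.2.4]{BL}.
\v Cesnavi\v cius and Scholze \cite[\S5.5]{CS} proved fpqc descent in all degrees for
the cohomology of finite locally free commutative group schemes; this covers the roots
of unity, but not $\units$. The work closest to ours is that of Stefanich \cite{St}. He
classifies the invertible $R$-linear cocomplete categories by $H^2(R_\et,\units)$ when
$R$ is a G-ring, and shows for every $R$ that invertible stable $R$-linear
$\infty$-categories come from derived Azumaya algebras. Combined with \cite{To} and
flat descent for linear categories, the second statement implies that fpqc
$\units$-gerbes are \'etale locally trivial. The faithfully flat case in degree two
should therefore be regarded as known.

This paper has two main results. The first one is that the theorem of Caenepeel and
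Femi\'c holds for all pure extensions of all commutative rings
(Theorem~\ref{th:brauer}):
$$\Br^c_{\rm pure}(R)\cong H^2(R_\et,\units)\cong H^2(R_{\rm pure},\units).$$
The proof is elementary. A linear form on an Azumaya coring turns it into an algebra
without unit, and an idempotent of rank one in this algebra splits the coring. The use
of such idempotents goes back to Taylor \cite{Ta}. A pure extension need not carry any
linear form, but it does so after passage to an ultrapower of $R$, and splittings can
be specialized back from the ultrapower.

It is then natural to expect that \eqref{eq:groth} holds in all degrees with fpqc in
place of fppf. Our second result (Theorem~\ref{th:higher}) is that this is false in
every degree that remains. For each $n\geq 3$, we give a strictly henselian normal
local domain $R$ of dimension $n$, over an algebraically closed field $k$ of
characteristic zero, with an embedding
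$$(k,+)\hookrightarrow H^n(R_\fpqc,\units).$$
So \'etale and fpqc cohomology of $\units$ agree for all rings exactly in degrees
$n\leq 2$. We know of no earlier example where they differ.

The ring is the henselization of the cone over a product of $n-1$ Fermat curves. A
resolution of the cone carries a coherent cohomology class of degree $n-1$. No flat
extension kills this class, but a suitable one does so once topologically nilpotent
functions are admitted. This produces an additive Amitsur cocycle, and we take its
exponential. Several ingredients are borrowed. The flat extension is a variant of
Schoutens' ultraproduct construction of big Cohen-Macaulay algebras \cite{Sc}; the
interpretation of such algebras as fpqc coverings is due to Andr\'e and Fiorot
\cite{AF}. The exponential with values in invertible modules is modelled on that of
Roberts and Singh \cite{RS}. The same coherent classes occur in the negative $K$-theory
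of cones \cite{CHWW}, and the combination of the $h$-topology with the cotangent
complex, which we use for $n\geq 4$, is suggested by \cite{CHWW,EM}.

Rings and algebras are commutative with unit, unless stated otherwise. An unadorned
$\ot$ is taken over $R$.

\section{Descent and cohomology}\label{se:1}
\subsection{Pure extensions}
An $R$-algebra $S$ is called pure if $M\to M\ot S$ is injective for every $R$-module
$M$. Faithfully flat algebras are pure, and so are algebras for which $R\to S$ has an
$R$-linear retraction. Purity is preserved by base change and by tensor products. If
$S$ is pure, then a finite system of linear equations over $R$ that is solvable in $S$
is solvable in $R$: take for $M$ the cokernel of its matrix.

We will use the descent theorem of Olivier, Joyal and Tierney, see \cite{Me},
\cite[\S3]{AF} and \cite[Tag 08WE]{SP}. If $S$ is pure, then $-\ot S$ is an equivalence
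from $R$-modules to descent data, and $M$ is finitely generated projective if $M\ot S$
is. In particular, bijectivity of maps and invertibility of modules can be checked
over $S$.

If $S$ is not pure, then $\units(R')\to\units(S\ot R')$ is not injective for a suitable
square zero extension $R'=R\oplus M$. Thus no larger class of coverings makes $\units$
a sheaf.

\begin{lemma}\label{le:ultra}
Let $S$ be a pure $R$-algebra. There is an ultrapower $\uR$ of $R$ such that
$\uR\to S\ot\uR$ has a $\uR$-linear retraction. If a finitely presented $R$-algebra
has an $R$-algebra map to $\uR$, then it has one to $R$. If $R$ is a strictly henselian
local ring, then so is $\uR$.
\end{lemma}

\begin{proof}
Take unknowns $X_s$, $s\in S$, and consider the equations
$$X_1=1,\qquad X_{s+s'}=X_s+X_{s'},\qquad X_{as}=aX_s\qquad (s,s'\in S,\ a\in R).$$
They have the solution $X_s=s$ in $S$. Hence every finite subsystem $F$ is solved by
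some function $p_F:S\to R$. On the set of finite subsystems, choose an ultrafilter
containing all the sets $\{F\mid F\supset F_0\}$. The $p_F$ define an $R$-linear map
$S\to\uR$ sending $1$ to $1$, and its $\uR$-linear extension is the retraction. The
other two assertions follow from \L o\'s's Theorem, since solvability of finitely many
polynomial equations is a first order property, and strictly henselian local rings are
defined by first order axioms.
\end{proof}

\subsection{Four topologies}
Let $\tau$ be one of the symbols et, fppf, fpqc, pure. An $R$-algebra is called a
$\tau$-covering if it is, respectively, \'etale and faithfully flat, finitely presented
and faithfully flat, faithfully flat, or pure. The $\tau$-topology on affine schemes is
given by the finite families $\{\Spec S_i\to\Spec R\}$ for which $\prod S_i$ is a
$\tau$-covering. As usual, we only admit rings of cardinality less than a fixed
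uncountable strong limit cardinal. Our results hold for every choice that admits the
base ring.

The flat site of a separated scheme $Z$ consists of the affine schemes that are flat
over $Z$, with the fpqc topology. Restriction from the big fpqc site to the flat site
is exact and sends injectives to sheaves without higher \v Cech cohomology, so it does
not change cohomology. For a morphism $\pi:Z'\to Z$, a map of sheaves $F\to\pi_*F'$
induces maps $\pi^*:H^i(Z,F)\to H^i(Z',F')$, compatible with connecting homomorphisms
and cup products. For a quasi-coherent ideal $\fa$, we have an exact sequence of
sheaves on the flat site
\begin{equation}\label{eq:U}
1\to U(\fa)\to\units\to(\Oo/\fa)^*\to 1,
\end{equation}
where $U(\fa)$ consists of the units congruent to $1$ modulo $\fa$. We also recall that
$H^i(Z_\et,\units)$ is torsion if $Z$ is regular noetherian and $i\geq 2$
\cite[II, Prop.~1.4]{Gr}.

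\subsection{Logarithmic derivatives}
This subsection is only needed for the case $n\geq 4$ of Theorem~\ref{th:higher}. Let
$k$ be an algebraically closed field of characteristic zero; differentials are taken
over $k$. Presheaves of complexes take values in the derived $\infty$-category of
abelian groups. If $F$ is a sheaf of abelian groups, then $R\Gamma(-,F)$ is the
sheafification of $F$ in this sense. So a map from $F$ to a presheaf of complexes
satisfying descent extends uniquely to $R\Gamma(-,F)$.

Let $W$ be smooth, separated and of finite type over $k$. The following facts about the
$h$-topology and the $eh$-topology are known.
\begin{itemize}
\item[(a)] $H^i_h(W,\Omega^1_h)=H^i(W,\Omega^1_W)$ \cite[Cor.~6.5]{HJ}.
\item[(b)] The $eh$- and $h$-sheafifications of $\Oo$, and hence of $\units$, coincide
\cite[Theorem 3.6]{HJ}. An $h$-sheaf of $\QQ$-vector spaces has the same $eh$- and
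$h$-cohomology \cite[Prop.~6.1]{HJ}.
\item[(c)] $H^i_{eh}(W,\units)=H^i(W_\et,\units)$ \cite[Lemma 4.1, Theorem 4.3]{Ge}.
\end{itemize}
For $F=\units$ or $F=\Omega^1$, and a $k$-algebra $T$, put
$$\hh F(T)={\rm colim}\,R\Gamma_h(\Spec T_0,F_h),$$
where $T_0$ runs through the finitely generated subalgebras of $T$. This functor
commutes with filtered colimits. We write $\Ww(T)=H^0(\hh\Omega^1(T))$.

\begin{lemma}\label{le:h}
\begin{enumerate}
\item $\hh F$ satisfies fpqc descent, and so extends to $k$-schemes.
\item Let $W$ be a filtered limit of smooth separated $k$-schemes of finite type, with
affine \'etale transition maps. Then $\hh\Omega^1(W)\simeq R\Gamma(W,\Omega^1_W)$, and
$H^i(\hh\units(W))$ is torsion for $i\geq 2$.
\item If $s\in T$ is not a zero divisor, then $\Ww(T)$ has no $s$-torsion.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write a faithfully flat $T$-algebra $T'$ as a filtered colimit of finitely presented
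$T$-algebras. These are universally subtrusive over $T$, because $T'$ is. By
\cite[Theorem 6.4]{Ry}, each of them is the base change of an $h$-covering of a
finitely generated subalgebra of $T$. Now $\hh F$ has descent for $h$-coverings, and
totalizations of complexes concentrated in degrees $\geq 0$ commute with filtered
colimits.

(2) For $W$ of finite type, this follows from (a), (b), (c) and the fact that
$H^i(W_\et,\units)$ is torsion. Then pass to the limit.

(3) We can assume that $T$ is finitely generated. Then $\Ww(T)$ embeds into
$\Omega^1(Y)$, where $Y$ is the disjoint union of resolutions of the irreducible
components of $\Spec T$, and $s$ is nonzero on each component of $Y$.
\end{proof}

\begin{lemma}\label{le:cot}
Let $\fa$ be an ideal of a $k$-algebra $R$, and $F$ a sheaf on the flat site of $R$,
with a natural additive map $\Omega^1_{T/\fa T}\to F(T)$. Then the map
$H^i(R,(\Oo/\fa)^*)\to H^i(R,F)$ induced by $\dlog$ is zero for $i\geq 1$.
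\end{lemma}

\begin{proof}
For a $k$-algebra $A$, the group algebra $k[A^*]$ is a filtered colimit of smooth
algebras. Hence $\dlog:A^*\to\Omega^1_A$ has a natural lift to the cotangent complex,
$$A^*\to\Omega^1_{k[A^*]}\simeq\LL_{k[A^*]}\to\LL_A.$$
The cotangent complex satisfies fpqc descent \cite[Theorem 3.1]{BMS}, and therefore so
does $T\mapsto\LL_{T/\fa T}$. It follows that
$R\Gamma(R,(\Oo/\fa)^*)\to R\Gamma(R,F)$ factors through $\LL_{R/\fa}$, which has no
cohomology in positive degrees.
\end{proof}

\section{Azumaya corings}\label{se:2}
Let $S$ be an $R$-algebra and $\Cc$ an $S\ot S$-module. We write $\Cc^{ij}$ for its base
change along the map $S\ot S\to S^{\ot q}$ that puts the two factors in positions $i$
and $j$. Following \cite[Theorem 4.3]{CF}, an {\sl Azumaya $S/R$-coring} is an invertible
$S\ot S$-module $\Cc$ with a coassociative isomorphism
$$\tilde\Delta:\ \Cc^{13}\to\Cc^{12}\ot_{S^{\ot 3}}\Cc^{23}.$$
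It defines a comultiplication $\Cc\to\Cc\ot_S\Cc$. Restricting $\tilde\Delta$ to the
diagonal, we obtain a trivialization of $\Cc\ot_{S\ot S}S$, which gives the counit
$\varepsilon:\Cc\to S$. For an invertible $S$-module $J$, the {\sl elementary} coring
$\Can(J)$ is $J^*\ot J$; here $\tilde\Delta$ inserts the identity of $J\ot_SJ^*$, and
$\varepsilon$ is evaluation.

A {\sl splitting} of $\Cc$ over an $R$-algebra $R'$ is an invertible $S\ot R'$-module
$J$, together with an isomorphism of corings $J^*\ot_{R'}J\cong\Cc\ot R'$.

\begin{lemma}\label{le:split}
An Azumaya $S/R$-coring $\Cc$ has a splitting over $S$. If it has a splitting over a
filtered colimit of $R$-algebras, then it has one over one of these algebras.
\end{lemma}

\begin{proof}
The first statement is contained in \cite[Theorem 4.3]{CF}, and does not use flatness.
Regard the first factor of $S\ot S$ as the base ring, and take $J=\Cc$. Then
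$\tilde\Delta$ gives an isomorphism
$(\Cc^{12})^*\ot_{S^{\ot 3}}\Cc^{13}\cong\Cc^{23}$, which respects the comultiplications
by coassociativity. The second statement holds because invertible modules are finitely
presented.
\end{proof}

Applying first $\tilde\Delta$ and then $\tilde\Delta^{-1}$, we obtain isomorphisms of
$S^{\ot 4}$-modules
$$\Cc^{12}\ot_{S^{\ot 4}}\Cc^{34}\cong
\Cc^{12}\ot_{S^{\ot 4}}\Cc^{32}\ot_{S^{\ot 4}}\Cc^{24}\cong
\Cc^{14}\ot_{S^{\ot 4}}\Cc^{32}.$$
As $R$-modules, both ends are equal to $\Cc\ot\Cc$. So we have an $R$-linear automorphism
$\sigma$ of $\Cc\ot\Cc$, compatible with base change. For an elementary coring, it is
given by
\begin{equation}\label{eq:sigma}
\sigma((f\ot x)\ot(g\ot y))=(f\ot y)\ot(g\ot x).
\end{equation}

\begin{proposition}\label{pr:local}
Let $R$ be a strictly henselian local ring, and assume that $R\to S$ has an $R$-linear
retraction. Then every Azumaya $S/R$-coring $\Cc$ is elementary.
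\end{proposition}

\begin{proof}
The $S\ot S$-module $\Cc$ is a generator, and $R$ is a quotient of the $R$-module
$S\ot S$. Since $R$ is local, there are an $R$-linear map $\phi:\Cc\to R$ and $a\in\Cc$
with $\phi(a)=1$. We define a multiplication on $\Cc$ by
$$bb'=({\rm id}\ot\phi)\sigma(b\ot b').$$
It satisfies $(sb)b'=s(bb')$ and $b(b's)=(bb')s$ for $s\in S$.

Choose a splitting $J$ over the pure $R$-algebra $R'=S$, and write $M=J^*$, $N=J$. Then
$\Cc$ embeds into $\Cc'=\Cc\ot R'=M\ot_{R'}N$. Put
$\langle x,f\rangle=\phi(f\ot x)\in R'$. By \eqref{eq:sigma},
$$(f\ot x)(g\ot y)=\langle x,g\rangle\,f\ot y.$$
Thus $\Cc$ is an associative algebra, in general neither commutative nor unital. It acts
on $M$ from the left and on $N$ from the right, by $(f\ot x)g=\langle x,g\rangle f$ and
$y(f\ot x)=\langle y,f\rangle x$.

We first show that $\Cc$ contains a nonzero idempotent. Write
$a=\sum_{i=1}^qf_i\ot x_i$ in $\Cc'$, and let $P$ be the matrix with entries
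$\langle x_i,f_j\rangle$. Then
$${\rm tr}\,P=1,\qquad a^{l+1}=\sum_{i,j}(P^l)_{ij}\,f_i\ot x_j,\qquad
\langle x_ia^l,f_j\rangle=(P^{l+1})_{ij}.$$
Let $\Lambda=Ra+\cdots+Ra^q$. By the Cayley-Hamilton Theorem, $a^{q+1}$ vanishes in
$(\Cc/\Lambda)\ot R'$, so $a^{q+1}\in\Lambda$ by purity. Hence $R\oplus\Lambda$ is a
finite commutative $R$-algebra, and therefore a product of local rings. Suppose that $a$
is a unit in none of the factors. Then $a^l\in\mm\Lambda$ for some $l$, where $\mm$ is
the maximal ideal of $R$. So $P$ is nilpotent over the nonzero ring $R'/\mm R'$, which
contradicts ${\rm tr}\,P=1$. Thus $a$ is a unit in some factor. The unit element $e$ of
that factor is a nonzero idempotent in $a(R\oplus\Lambda)\subset\Cc$.

For any idempotent $e\in\Cc$ we have $e=e^3$, so we can write $e=\sum_ig_i\ot y_i$ with
$g_i\in eM$ and $y_i\in Ne$. For $g\in eM$ and $y\in Ne$, we then have
$$g=\sum_i\langle y_i,g\rangle g_i,\qquad y=\sum_i\langle y,g_i\rangle y_i.$$
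So $eM$ is a finitely generated projective $R'$-module with dual $Ne$, and
$$e\Cc e\ot R'=eM\ot_{R'}Ne\cong\End_{R'}(eM).$$
By pure descent, $e\Cc e$ is an Azumaya $R$-algebra if $e\neq 0$. It is a matrix algebra,
because $R$ is strictly henselian. Replacing $e$ by a diagonal matrix unit, we can
assume that $e\Cc e\cong R$. Then $L=Ne$ is an invertible $R'$-module, and $eM=L^*$.

Now consider the $S$-modules $J_0=e\Cc$ and $\Cc e$. We have
$$J_0\ot R'=L^*\ot_{R'}J,\qquad \Cc e\ot R'=J^*\ot_{R'}L,$$
so $J_0$ is invertible. After base change to $R'$, the maps
$$\Cc e\ot_SJ_0\to S,\ \ b\ot b'\mapsto\varepsilon(bb'),\qquad\qquad
\Cc e\ot J_0\to\Cc,\ \ b\ot b'\mapsto bb'$$
are given by contracting $L$ with $L^*$, and, for the first map, $J^*$ with $J$. By
purity, the first map identifies $\Cc e$ with $J_0^*$, and the second one is an
isomorphism of corings $\Can(J_0)\cong\Cc$.
\end{proof}

\begin{theorem}\label{th:etale}
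Let $S$ be a pure algebra over a commutative ring $R$. Every Azumaya $S/R$-coring has a
splitting over an \'etale covering of $R$.
\end{theorem}

\begin{proof}
First let $R$ be strictly henselian local, and take $\uR$ as in Lemma~\ref{le:ultra}. By
Proposition~\ref{pr:local}, the coring has a splitting over $\uR$. By
Lemma~\ref{le:split}, it has one over a finitely presented $R$-algebra that maps to
$\uR$. This algebra maps to $R$, so there is a splitting over $R$.

In general, we find a splitting over the strict henselization of $R$ at each prime, hence
over an \'etale neighbourhood of each prime. Finitely many of these neighbourhoods cover
$\Spec R$.
\end{proof}

\section{The Brauer group}\label{se:3}
We keep the definitions of \cite{CF}, for a larger class of algebras. The isomorphism
classes of Azumaya $S/R$-corings form an abelian group under $\ot_{S\ot S}$, in which
the inverse of $\Cc$ is the dual $S\ot S$-module $\Cc^*$. Its quotient by the elementary
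corings is $\Br^c(S/R)$. If $\Dd$ is an Azumaya $T/R$-coring, then $\Cc\ot\Dd$ is an
Azumaya $(S\ot T)/R$-coring.

\begin{proposition}\label{pr:rel}
For every pure $R$-algebra $S$, we have an isomorphism
$$\cl:\ \Br^c(S/R)\to\Ker\bigl(H^2(R_\et,\units)\to H^2(S_\et,\units)\bigr).$$
If $\Cc$ and $\Dd$ are Azumaya corings over pure $R$-algebras, then
$\cl(\Cc\ot\Dd)=\cl(\Cc)+\cl(\Dd)$.
\end{proposition}

\begin{proof}
The splittings of $\Cc$ over variable $R$-algebras $R'$ form a stack $\Gg_\Cc$ for the
\'etale topology. Let $J$ be a splitting over $R'$. To give an invertible
$S\ot R'$-module $J'$ the structure of a splitting is the same as to give a descent datum
on $J'\ot_{S\ot R'}J^*$. By pure descent, $L\mapsto L\ot_{R'}J$ is therefore an
equivalence from invertible $R'$-modules to splittings over $R'$. Together with
Theorem~\ref{th:etale}, this shows that $\Gg_\Cc$ is a $\units$-gerbe. Let $\cl(\Cc)$ be
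its class. It is zero if and only if $\Cc$ is elementary, and it vanishes over $S$ by
Lemma~\ref{le:split}. Taking tensor products of splittings, we see that $\cl$ is
additive for $\ot_{S\ot S}$ and for $\ot$.

Conversely, let $\Gg$ be a $\units$-gerbe with an object $g$ over $S$, and let $g_1,g_2$
be the two pullbacks of $g$ to $S\ot S$. The invertible module $\Cc$ associated to the
torsor $\Isom(g_1,g_2)$ is an Azumaya coring, with $\tilde\Delta^{-1}$ given by
composition. An object $g'$ of $\Gg$ over $R'$ gives the splitting $\Isom(g',g)$. This
defines a morphism of gerbes $\Gg\to\Gg_\Cc$ inducing inversion on $\units$, so
$\cl(\Cc^*)=[\Gg]$.
\end{proof}

\begin{corollary}\label{co:low}
Let $Z$ be a scheme, and $\tau$ the fppf, fpqc or pure topology. The map
$H^n(Z_\et,\units)\to H^n(Z_\tau,\units)$ is bijective for $n\leq 2$, and injective for
$n=3$.
\end{corollary}

\begin{proof}
By the Leray spectral sequence, it suffices to show that classes in $H^1(R_\tau,\units)$
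and $H^2(R_\tau,\units)$ are \'etale locally zero, for every ring $R$. In degree one,
this is pure descent for invertible modules. Let $\Gg$ be a $\units$-gerbe for the
topology $\tau$, with an object $g$ over a $\tau$-covering $S$. As above,
$\Isom(g_1,g_2)$ is an Azumaya $S/R$-coring. It has a splitting $J$ over an \'etale
covering $R'$. The splitting is a descent datum on the twist of $g$ by $J^*$, so $\Gg$
has an object over $R'$.
\end{proof}

Now consider pairs $(S,\Cc)$, with $S$ a $\tau$-covering of $R$ and $\Cc$ an Azumaya
$S/R$-coring. Two pairs $(S,\Cc)$ and $(T,\Dd)$ are Brauer equivalent if
$\Cc\ot\Ee_1\cong\Dd\ot\Ee_2$ as pairs, for elementary corings $\Ee_1,\Ee_2$ over
$\tau$-coverings. Let $\Br^c_\tau(R)$ be the set of equivalence classes, with the
operation induced by $\ot$. For $\tau=\fppf$, this is the Brauer group of \cite{CF}.

\begin{theorem}\label{th:brauer}
Let $R$ be a commutative ring, and $\tau$ the \'etale, fppf, fpqc or pure topology. Then
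$\Br^c_\tau(R)$ is a group, and
$$\Br^c_\tau(R)\cong H^2(R_\et,\units)\cong H^2(R_\tau,\units).$$
For every $\tau$-covering $S$, the map $\Br^c(S/R)\to\Br^c_\tau(R)$ is injective, and its
image consists of the classes that vanish over $S$.
\end{theorem}

\begin{proof}
By Proposition~\ref{pr:rel}, $\cl$ defines an additive map
$\Br^c_\tau(R)\to H^2(R_\et,\units)$. It is surjective, since every class vanishes over
an \'etale covering. If $\cl(\Cc)=\cl(\Dd)$, then $\Dd^*\ot\Dd$ and $\Cc\ot\Dd^*$ have
class zero, and are therefore elementary. The isomorphism
$$\Cc\ot(\Dd^*\ot\Dd)\cong\Dd\ot(\Cc\ot\Dd^*)$$
shows that $\Cc$ and $\Dd$ are Brauer equivalent. The remaining statements follow from
Corollary~\ref{co:low} and Proposition~\ref{pr:rel}.
\end{proof}

\begin{corollary}
For every pure $R$-algebra $S$, we have a Chase-Rosenberg exact sequence
\begin{align*}
0&\to H^1(S/R,\units)\to\Pic(R)\to H^0(S/R,\Pic)\to H^2(S/R,\units)\\
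&\to\Ker\bigl(H^2(R_\et,\units)\to H^2(S_\et,\units)\bigr)\to H^1(S/R,\Pic)
\to H^3(S/R,\units).
\end{align*}
\end{corollary}

\begin{proof}
Take the exact sequence of low degree terms in the \v Cech spectral sequence of the pure
covering $S$, and apply Corollary~\ref{co:low}.
\end{proof}

\section{Cocycles of higher degree}\label{se:4}
From now on, cohomology without an index is taken on the flat site. For quasi-coherent
sheaves it agrees with Zariski cohomology.

\subsection{A faithfully flat algebra}
The following lemma is an explicit case of the Brian\c con-Skoda Theorem in a big
Cohen-Macaulay algebra, compare \cite{Sc}.

\begin{lemma}\label{le:B}
For every $d\geq 1$, there are a faithfully flat $\QQ[x,y]$-algebra $B$ and $w\in B$ such
that
$$w^d=x^d+y^d\qquad{\it and}\qquad w^4\in(x,y)^2B.$$
\end{lemma}

\begin{proof}
For a prime $p\geq d$, let $B_p=\FF_p[u,v,s]/(s^d-u^d-v^d)$, and put $x=u^p$, $y=v^p$,
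$w=s^p$. Then $B_p$ is a nonzero free $\FF_p[x,y]$-module, and $w^d=x^d+y^d$. Write
$4p=dq+q'$ with $0\leq q'<d$. Then $w^4=s^{q'}(u^d+v^d)^q$. Every monomial $u^iv^j$ in
$(u^d+v^d)^q$ has $i+j>3p$, hence $\lfloor i/p\rfloor+\lfloor j/p\rfloor\geq 2$. So
$w^4\in(x,y)^2B_p$.

The ring $B=\prod_pB_p/\bigoplus_pB_p$ is a $\QQ[x,y]$-algebra in which both relations
hold. Let $M$ be a finitely generated $\ZZ[x,y]$-module. Using a resolution by finitely
generated free modules, we find that
$${\rm Tor}_i(M,B)=\prod_p{\rm Tor}_i(M,B_p)\Big/\bigoplus_p{\rm Tor}_i(M,B_p).$$
The group ${\rm Tor}_1(M,B_p)$ is a direct sum of copies of the $p$-torsion of $M$, which
is zero for almost all $p$. So $B$ is flat. If $M\ot_\ZZ\QQ\neq 0$, then $M/pM\neq 0$ for
almost all $p$, by generic freeness, so ${\rm Tor}_0(M,B)\neq 0$.
\end{proof}

\subsection{The logarithm}
Let $Z$ be a separated $\QQ$-scheme, and $t$ a global function that is locally not a zero
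divisor. For $\Spec T$ flat over $Z$, we have $T\subset T[1/t]$, and we put
\begin{align*}
\Nn(T)&=\{c\in T[1/t]\mid c^l\in tT\ {\rm for\ some}\ l\geq 1\},\\
\Uu(T)&=\{g\in T[1/t]^*\mid g-1\in\Nn(T)\}.
\end{align*}
Both conditions are fpqc local, so $\Nn$ and $\Uu$ are sheaves.

\begin{lemma}\label{le:log}
$\Nn$ is a sheaf of $\Oo$-algebras without unit, and $\Uu$ is a sheaf of groups. For every
$q\geq 1$, the logarithmic series gives an exact sequence
\begin{equation}\label{eq:log}
1\to U(t^q)\to\Uu\stackrel{\log}{\longrightarrow}\Nn/t^q\Oo\to 0.
\end{equation}
\end{lemma}

\begin{proof}
If $c,c'\in\Nn(T)$, then $T[c,c']$ is a finite $T$-module, and is contained in $t^{-l}T$
for some $l$. Hence all monomials in $c,c'$ of large degree lie in $t^qT$. It follows
that the ideal generated by $c$ and $c'$ in $T[c,c']$ is contained in $\Nn(T)$. It also
follows that $\log(1+c)$ and $\exp(c)$ are finite sums modulo $t^qT$, and that sufficiently
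long partial sums satisfy the usual identities modulo $t^qT$.

Take $g=1+c\in\Uu(T)$. In the ring $T[c]$, the element $g$ is a unit modulo $t$ and a unit
after inverting $t$. So it is a unit of $T[c]$, and $g^{-1}-1=-cg^{-1}\in\Nn(T)$. Thus
$\Uu$ is a sheaf of groups and $\log$ is a homomorphism. If $\log g\in t^qT$, then
$c\in t^qT$, as we see by applying $\exp$. So the kernel is $U(t^q)$.

Given $c\in\Nn(T)$, let $g$ be a long partial sum of $\exp(c)$. The zero locus of $g$ in
$\Spec T[c]$ has closed image in $\Spec T$, disjoint from the zero locus of $t$. Outside
this image, $g$ is a section of $\Uu$ with logarithm $c$. Where $t$ is invertible,
$\Nn/t^q\Oo$ is zero. So $\log$ is Zariski locally surjective.
\end{proof}

\subsection{The cone}\label{se:cone}
Let $k$ be an algebraically closed field of characteristic zero, fix $n\geq 3$, and put
$$r=n-1,\qquad m=3r,\qquad d=m+3.$$
Let $C\subset\PP^2_k$ be the Fermat curve $z^d=x^d+y^d$. On $E=C^r$, we write
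$x_j,y_j,z_j$ for the coordinates of the $j$-th factor, and $\Ll=\Oo(1,\ldots,1)$. Put
$$R_0=\bigoplus_{l\geq 0}H^0(E,\Ll^l),\qquad
V_0={\bf Spec}_E\Bigl(\bigoplus_{l\geq 0}\Ll^l\Bigr).$$
Let $(R,\mm)$ be the henselization of $R_0$ at the ideal of elements of positive degree.
It is a strictly henselian noetherian normal local domain of dimension $n$. Put
$X=\Spec R$, and let $\pi:V\to X$ be the base change of $V_0\to\Spec R_0$. The scheme $V$
is regular and noetherian, and is a limit of smooth $k$-schemes as in
Lemma~\ref{le:h}. Let $I$ be the invertible ideal of the zero section $E\subset V$. Then
$\mm\Oo_V\subset I$, and
\begin{equation}\label{eq:graded}
\Oo_V/I^{m+1}=\Oo_E\oplus\Ll\oplus\cdots\oplus\Ll^m.
\end{equation}

We use the sheaves $\Nn$ and $\Uu$ on $X$ and on $V$, for the function
$$t=z_1z_2\cdots z_r\in\mm.$$
For a flat $R$-algebra $T$, write $V_T=V\times_X\Spec T$. By flat base change
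$\Gamma(V_T,\Oo)=T$, and therefore
\begin{equation}\label{eq:push}
\Nn(V_T)=\Nn(T).
\end{equation}

The scheme $V$ is covered by the two open sets $x_j\neq 0$ and $y_j\neq 0$. Let
$\eta_j\in H^1(V,\Oo)$ be the class of the \v Cech cocycle $z_j^2/x_jy_j$, and put
$$\xi=(t^3\eta_1)\cup\cdots\cup(t^3\eta_r)\in H^r(V,t^m\Oo).$$
Let $\bar\xi$ be its image in $H^r(V,I^m/I^{m+1})=H^r(E,\Ll^m)$.

\begin{lemma}\label{le:xi}
We have $\bar\xi\neq 0$. There is a class $c\in H^r(X,\Nn)$, represented by an Amitsur
cocycle of a faithfully flat $R$-algebra $S$, such that $\pi^*c$ is the image of $\xi$ in
$H^r(V,\Nn)$.
\end{lemma}

\begin{proof}
The class $\bar\xi$ is the external product of $r$ copies of the class of $z^{m+2}/xy$ in
$$H^1(C,\Oo(m))=\bigoplus_{i=0}^{d-1}z^iH^1(\PP^1,\Oo(m-i)).$$
The latter class is not zero, since $m+2=d-1$ and $1/xy$ generates $H^1(\PP^1,\Oo(-2))$.
So $\bar\xi\neq 0$ by the K\"unneth formula.

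Fix $j$. The elements $x'=tx_j/z_j$ and $y'=ty_j/z_j$ of $R$ satisfy
$(x')^d+(y')^d=t^d$. Take $B$ and $w$ as in Lemma~\ref{le:B}, and let $S_j$ be the base
change of $B$ along $\QQ[x,y]\to R$, $x\mapsto x'$, $y\mapsto y'$. It is faithfully flat
over $R$. In $S_j$ we have $w^d=t^d$, so $\zeta=t/w\in S_j[1/t]$ satisfies $\zeta^d=1$.
Write $w^4=b_0(x')^2+b_1x'y'+b_2(y')^2$, with $b_i\in S_j$. On $V_{S_j}$, we compute
$$t^3\frac{z_j^2}{x_jy_j}=\frac{t^5}{x'y'}=\frac{t\zeta^4w^4}{x'y'}
=t\zeta^4\Bigl(b_0\frac{x_j}{y_j}+b_1\Bigr)+t\zeta^4b_2\frac{y_j}{x_j}.$$
The first summand is a section of $\Nn$ over $y_j\neq 0$, and the second one is a section
of $\Nn$ over $x_j\neq 0$, because their $d$-th powers are divisible by $t$. So the image
of $t^3\eta_j$ in $H^1(V,\Nn)$ vanishes on $V_{S_j}$. It is therefore represented by a
$1$-cocycle for the covering $V_{S_j}\to V$. By \eqref{eq:push}, this is an Amitsur
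cocycle $c_j\in\Nn(S_j\ot S_j)$. We take $S=S_1\ot\cdots\ot S_r$ and
$c=c_1\cup\cdots\cup c_r$.
\end{proof}

Let $\partial:H^r(X,\Nn)\to H^n(X,U(t^{m+1}))$ be induced by the connecting homomorphism
of \eqref{eq:log}, with $q=m+1$. We define an additive map
$$\theta:\ k\to H^n(X,\units)=H^n(R_\fpqc,\units)$$
by letting $\theta(\lambda)$ be the image of $\partial(\lambda c)$.

These classes are of the same kind as those of Azumaya corings. The sequence
\eqref{eq:log} gives a homomorphism from $\Nn$ to the sheaf $\Oo[1/t]^*/\units$ of
invertible submodules of $\Oo[1/t]$. It sends the cocycle $\lambda c$ to an invertible
$S^{\ot n}$-module with trivialized coboundary, that is, to a cocycle in the group
$Z^{n-1}(S/R,\dul{\Pic})$ of Villamayor and Zelinsky \cite{VZ}, and $\theta(\lambda)$ is
its class. Azumaya corings are the cocycles in $Z^1(S/R,\dul{\Pic})$
\cite[Cor.~4.7]{CF}.

\section{The higher cohomology groups}\label{se:5}
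We keep the notation of Section~\ref{se:cone}. The map $f\mapsto 1+f$ embeds
$I^m/I^{m+1}$ into $(\Oo/I^{m+1})^*$. We write $[1+\lambda\bar\xi]$ for the image of
$\lambda\bar\xi$ in $H^r(V,(\Oo/I^{m+1})^*)$.

\begin{lemma}\label{le:lift}
If $\theta(\lambda)=0$, then there are $\gamma\in H^r(V,\units)$ and
$\nu\in H^r(X,(\Oo/\mm^{m+1})^*)$ such that
\begin{equation}\label{eq:lift}
[1+\lambda\bar\xi]=\gamma+\pi^*\nu\qquad{\it in}\quad H^r(V,(\Oo/I^{m+1})^*).
\end{equation}
\end{lemma}

\begin{proof}
On $V$, consider the exact sequence
$$1\to U(t^{m+1})\to U(t^m)\to t^m\Oo/t^{m+1}\Oo\to 0,$$
where $1+f$ is sent to $f$. It is a subsequence of \eqref{eq:log}, and it maps to the
sequence \eqref{eq:U} of the ideal $I^{m+1}$. By Lemma~\ref{le:xi}, the image of
$\pi^*\partial(\lambda c)$ in $H^n(V,U(I^{m+1}))$ is therefore the coboundary of
$[1+\lambda\bar\xi]$.

If $\theta(\lambda)=0$, then the image of $\partial(\lambda c)$ in
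$H^n(X,U(\mm^{m+1}))$ is the coboundary of some $\nu$, by \eqref{eq:U} for the ideal
$\mm^{m+1}$. So $[1+\lambda\bar\xi]-\pi^*\nu$ has coboundary zero, and comes from
$H^r(V,\units)$.
\end{proof}

\begin{lemma}\label{le:kappa}
There is a homomorphism
$$\kappa:\ H^r(V,(\Oo/I^{m+1})^*)\to H^r(V,\Oo/I^{m+1})$$
that vanishes on the images of $H^r(V,\units)$ and $H^r(X,(\Oo/\mm^{m+1})^*)$, and sends
$[1+\lambda\bar\xi]$ to $m\lambda\bar\xi$.
\end{lemma}

\begin{proof}
By Lemma~\ref{le:h}(3), the map $I^m\ot_\Oo\Ww\to\Ww$ of sheaves on the flat site of $V$
is injective. Let $\Qq$ be its cokernel. Since $\dlog$ sends $U(I^{m+1})$ into
$I^m\Omega^1$, we have a map
$$\dlog:\ (\Oo/I^{m+1})^*\to\Qq.$$
Let $K$ be one of the invertible ideals $I^m$ and $\Oo$. Then $K\ot_\Oo\hh\Omega^1$
satisfies fpqc descent. By Lemma~\ref{le:h}(2), applied on an open covering where $K$ is
trivial, its value on $V$ is the Zariski cohomology of $K\Omega^1_V$. We obtain compatible
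maps
$$R\Gamma(V,K\ot_\Oo\Ww)\to R\Gamma_{\rm Zar}(V,K\Omega^1_V),$$
left inverse to the natural maps in the other direction. Passing to cones, we obtain
$$\rho:\ H^r(V,\Qq)\to H^r_{\rm Zar}(V,\Omega^1_V/I^m\Omega^1_V),$$
again left inverse to the natural map.

The Euler derivation of $V_0$ acts on $\Ll^l$ as multiplication by $l$. It extends to $V$,
and takes values in $I$. Contraction with it gives a linear map
$\iota:\Omega^1_V/I^m\Omega^1_V\to\Oo_V/I^{m+1}$. We put
$\kappa=\iota\circ\rho\circ\dlog$.

On $H^r(V,\units)$, the map $\rho\circ\dlog$ factors through $H^r(\hh\units(V))$. This
group is torsion, because $r\geq 2$, and the target is a $k$-vector space. So $\kappa$
vanishes on the image of $H^r(V,\units)$.

For a flat $R$-algebra $T$, the map $\Omega^1_T\to\Qq(V_T)$ kills $\mm^m\Omega^1_T$, and
hence factors through $\Omega^1_{T/\mm^{m+1}T}$. By Lemma~\ref{le:cot}, with
$F=\pi_*\Qq$, the map $\kappa$ vanishes on the image of $H^r(X,(\Oo/\mm^{m+1})^*)$.

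Finally, $\lambda\bar\xi$ comes from Zariski cohomology. For a local section $f$ of $I^m$,
we have $\dlog(1+f)\equiv{\rm d}f$ modulo $I^m\Omega^1_V$, and $\iota({\rm d}f)=mf$ in
$\Oo_V/I^{m+1}$. So $\kappa[1+\lambda\bar\xi]=m\lambda\bar\xi$.
\end{proof}

\begin{theorem}\label{th:higher}
Let $n\geq 3$, and let $R$ be the strictly henselian normal local domain of dimension $n$
constructed in Section~\ref{se:cone}. Then
$$\theta:\ k\to H^n(R_\fpqc,\units)$$
is injective, while $H^n(R_\et,\units)=H^n(R_\fppf,\units)=0$.
\end{theorem}

\begin{proof}
The \'etale group vanishes since $R$ is strictly henselian, and the fppf group vanishes by
\eqref{eq:groth}. Suppose that $\theta(\lambda)=0$. Applying $\kappa$ to \eqref{eq:lift},
we find that $m\lambda\bar\xi=0$ in $H^r(V,\Oo/I^{m+1})$. By \eqref{eq:graded},
$H^r(E,\Ll^m)$ is a direct summand of this vector space. Since $\bar\xi\neq 0$, it follows
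that $\lambda=0$.
\end{proof}

For $n=3$, Lemma~\ref{le:kappa} can be replaced by Corollary~\ref{co:low}, which
identifies the second fpqc and \'etale cohomology groups of all schemes involved. Restrict
\eqref{eq:lift} to the closed subscheme $E'\subset V$ defined by $I^{m+1}$. The class
$\gamma$ is torsion, because $V$ is regular. The class $\pi^*\nu$ restricts to zero,
because $R/\mm^{m+1}$ is strictly henselian. On the other hand, \eqref{eq:graded} and the
logarithm show that $H^2(E'_\et,\units)$ has the vector space $H^2(E,\Ll^m)$ as a direct
summand. So $\lambda\bar\xi$ is torsion, and $\lambda=0$.

\begin{corollary}
The map $H^n(R_\et,\units)\to H^n(R_\fpqc,\units)$ is an isomorphism for all commutative
rings $R$ if and only if $n\leq 2$. The functor $R\mapsto R\Gamma(R_\et,\units)$ does not
satisfy fpqc descent.
\end{corollary}

\begin{proof}
The first statement combines Corollary~\ref{co:low} and Theorem~\ref{th:higher}. The fpqc
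sheafification of the functor in the second statement is
$R\mapsto R\Gamma(R_\fpqc,\units)$, and the two functors are different.
\end{proof}

The rings in Theorem~\ref{th:higher} are singular and of characteristic zero, and the
proof uses both properties. We do not know whether there are examples that are regular, or
of positive characteristic.

\end{document}
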